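\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\err}{\mathsf{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dg}{\preccurlyeq}

\title{How Not to Construct Polar Codes\\ for Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polar codes for classical channels are constructed by repeatedly merging the outputs of the bit-channels. A rate loss of $\varepsilon$ then calls for an alphabet of size polynomial in $1/\varepsilon$. For pure-state quantum channels, one qubit and some classical data suffice, with no loss at all. We prove that mixed-state channels have no comparable method. Give any nondegenerate binary symmetric channel a sufficiently small quantum perturbation, so that its outputs are two non-commuting qubit states. Every merging scheme with rate loss $\varepsilon$ must then retain a quantum system of dimension $\exp(\varepsilon^{-\Omega(1)})$, even if classical memory and computation are free. The bound holds for degrading and for upgrading, and it is tight up to the power of $\varepsilon$. It also applies to successive cancellation decoders that pass quantum messages. We further show that no dimension bound independent of the channel exists, even at constant loss.
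\end{abstract}

\begin{IEEEkeywords}
channel degrading and upgrading, classical-quantum channels, construction algorithms, polar codes, quantum message passing
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{P}{olar} codes were introduced by Ar\i kan~\cite{Arikan} for classical channels. Wilde and Guha~\cite{WG} showed that they also attain the symmetric Holevo information of any channel with a binary input and a quantum output. In both settings, the code is specified by a list of good bit-channels, and the output of a bit-channel lives in a space whose size is exponential in the code length $n$.

In the classical setting this obstacle was removed by Tal and Vardy~\cite{TV}. After each polarization step, they replace the current channel by a degraded or an upgraded one having at most $\mu$ outputs. Guruswami and Xia~\cite{GX} proved that $\mu$ can be taken polynomial in the inverse gap to capacity. Kartowsky and Tal~\cite{KT} showed that one merge costs $O(\mu^{-2})$ bits, whatever the binary-input channel. The known obstruction, due to Tal~\cite{Tal}, concerns large \emph{input} alphabets.

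In the quantum setting a merge would serve two purposes: it would give a construction algorithm, and it would be the node operation of a decoder. For pure states, the belief propagation with quantum messages of Renes~\cite{Renes} is a lossless merge of this kind. For mixed qubit states, Brandsen, Mandal, and Pfister~\cite{BMP} proposed a lossy merge, which was applied to polar codes in~\cite{MBP}. As Mandal and Pfister~\cite{MP} note, general channels are not known to admit such a message-passing structure. See also~\cite{WLH}.

Our aim is to determine how good a quantum merge can be. We allow arbitrary quantum operations and unlimited classical data, and we count only the dimension $\mu$ of the quantum system that is kept. The following two examples set the stage.

\smallskip\noindent{\bf Example 1.}
Let $X$ and $Z$ be the Pauli matrices. For $0<\theta\le1$ and $\beta\ge0$, let $W_{\theta,\beta}$ map $x\in\{0,1\}$ to the qubit state
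\begin{equation}\label{eq:channel}
\rho_x=\tfrac12\bigl(1+\tanh\beta\cdot Z+(-1)^x\theta\sech\beta\cdot X\bigr).
\end{equation}
If $\beta=0$, this is the binary symmetric channel with crossover probability $(1-\theta)/2$, and $\mu=1$ is lossless. If $\theta=1$, the states are pure, and $\mu=2$ is lossless~\cite{Renes}. \hfill$\Box$

\smallskip\noindent{\bf Example 2.}
Mixed states can also be highly compressible. The states $\rho_0^{\otimes k}$ and $\rho_1^{\otimes k}$ are invariant under permutations. Measuring the total spin therefore reduces their dimension from $2^k$ to at most $k+1$, with no loss (cf.~\cite{YCE}). One might thus hope that a polynomial $\mu$ always suffices. \hfill$\Box$

\smallskip
Our main result shows that this hope fails arbitrarily close to the classical case. The \emph{error} of a merging scheme is the amount by which it changes the average capacity of the bit-channels. Formal definitions are given in Section~\ref{sec:high}. Throughout, $\log$ is to base~$2$.

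\begin{theo}\label{th:main}
For every $0<\theta<1$ there is a $\beta_0>0$ with the following property. Let $0<\beta\le\beta_0$ and $W=W_{\theta,\beta}$. There are constants $c,C>0$ such that, for all sufficiently large $\mu$:
\begin{enumerate}
\item[(i)] every degrading or upgrading scheme for $W$ of quantum dimension $\mu$ has error at least $(\log\mu)^{-C}$ at all lengths $n\ge(\log\mu)^{520}$;
\item[(ii)] some degrading scheme for $W$ of quantum dimension $\mu$ has error at most $(\log\mu)^{-c}$ at all lengths.
\end{enumerate}
\end{theo}

The proof is completed in Section~\ref{sec:analysis}. The theorem says that the dimension needed for a rate loss of $\varepsilon$ is $\exp(\varepsilon^{-\Theta(1)})$. The scheme in~(ii) does no merging for as long as it can afford to, and then measures. Hence brute force is optimal, up to the power of $\varepsilon$. In terms of the code length, we get the following.

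\begin{coro}\label{co:poly}
Let $W$ be as in Theorem~\ref{th:main}. For every $a>0$ there is an $a'>0$ such that, for all large $n$, a scheme whose error at length $n$ is at most $n^{-a}$ must retain more than $n^{a'}$ qubits.
\end{coro}
\begin{IEEEproof}
Apply~(i) with $\mu=\lfloor2^{n^{a'}}\rfloor$, where $a'=\min\{1/520,\,a/(2C)\}$.
\end{IEEEproof}

The classical merging bounds do not depend on the channel. In the quantum case, no uniform bound holds at all.

\begin{theo}\label{th:uniform}
There is an $\varepsilon_0>0$ such that for every $\mu$, some finite-dimensional binary-input channel loses more than $\varepsilon_0$ bits under every degradation to quantum dimension $\mu$.
\end{theo}

The limits of these results should be stated plainly. They are lower bounds on a method. They do not exclude algorithms that work with uncompressed quantum messages, or that certify bit-channels without merging them. Theorem~\ref{th:main} covers small $\beta$ only, and the exponents $c$ and $C$ are far apart. We also do not settle the question, singled out in~\cite{TV}, of the exact code length needed for a given gap to capacity.

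Several ingredients of the proof have earlier sources. Lossless compression of a family of states is described by Petz~\cite{Petz} and by Koashi and Imoto~\cite{KI}: a certain algebra generated by the states must be preserved. Stability versions were proved by Carlen and Vershynina~\cite{CV} and, for Fisher informations, by Gao, Li, Marvian, and Rouz\'e~\cite{GLMR}. Proposition~\ref{pr:mimic} below belongs to this line of work, and uses the integral representation of Lesniewski and Ruskai~\cite{LR}. Related incompressibility results concern sets of measurements~\cite{BRW}, and pairs of classical distributions at error inverse polynomial in the dimension~\cite{ALT}. Our contribution is to show that two states produced by polarizing a fixed qubit channel stay incompressible at an error that is only inverse \emph{polylogarithmic} in the dimension.

Sections~\ref{sec:polar} and~\ref{sec:degrade} fix notation for polar codes and for degradation. Section~\ref{sec:high} defines merging schemes and outlines the argument. Section~\ref{sec:merge} describes the merges that lose almost nothing, and Section~\ref{sec:bit} exhibits a bit-channel that has no small merge of this kind. Theorem~\ref{th:uniform} is proved in Section~\ref{sec:variations}, and Theorem~\ref{th:main} in Section~\ref{sec:analysis}.

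\section{Polar Codes}\label{sec:polar}

A \emph{channel} $W$ maps $x\in\{0,1\}$ to a density operator $\rho_x$ on a finite-dimensional space. Its symmetric Holevo information, in bits, is
\[
I(W)=S\bigl(\tfrac12(\rho_0+\rho_1)\bigr)-\tfrac12S(\rho_0)-\tfrac12S(\rho_1).
\]
The two polar transforms are
\begin{align*}
W^-(x)&=\tfrac12\textstyle\sum_{u}\rho_{x\oplus u}\otimes\rho_u,\\
W^+(x)&=\tfrac12\textstyle\sum_{u}\kb uu\otimes\rho_{x\oplus u}\otimes\rho_x.
\end{align*}
By the chain rule,
\begin{equation}\label{eq:chain}
I(W^-)+I(W^+)=2I(W).
\end{equation}
The bit-channels at length $n=2^m$ are indexed by words $w\in\{0,1\}^m$. They are given by $W_\emptyset=W$, $W_{w0}=W_w^-$, and $W_{w1}=W_w^+$; see~\cite{WG}.

We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ for the operator, trace, and Hilbert--Schmidt norms.

\section{Channel Degradation and Upgradation}\label{sec:degrade}

We write $Q\dg W$ if $Q=\cN\circ W$ for a completely positive trace-preserving map $\cN$. Then $Q$ is \emph{degraded} with respect to $W$, and $W$ is \emph{upgraded} with respect to $Q$. In this case $I(Q)\le I(W)$. Applying $\cN$ to both factors also gives $Q^\pm\dg W^\pm$. Two channels are \emph{equivalent} if each is degraded with respect to the other.

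Suppose that $\rho_1=U\rho_0U$ for a Hermitian unitary $U$. Applying $U$ under the control of $u$ shows that $W^+$ is equivalent to the channel $x\mapsto\rho_x\otimes\rho_x$. That channel and $W^-$ have a symmetry of the same kind. Since \eqref{eq:channel} has this symmetry with $U=Z$, we may drop the register $u$ from its bit-channels.

A channel has \emph{quantum dimension} $\mu$ if both outputs are block diagonal in a common decomposition with blocks of size at most $\mu$. The number of blocks is unrestricted. If such a channel equals $\cN\circ W$, we may follow $\cN$ by a measurement of the block. Thus we may assume that
\begin{equation}\label{eq:kraus}
\cN(\cdot)=\textstyle\sum_\alpha E_\alpha(\cdot)E_\alpha^\dagger,\qquad \operatorname{rank}E_\alpha\le\mu .
\end{equation}
The next lemma reduces upgrading to degrading.

\begin{lemm}\label{le:upgrade}
Let $W\dg Q'$, where $Q'$ has quantum dimension $\mu$ and $I(Q')-I(W)=\zeta$. Then some $Q\dg W$ of quantum dimension $\mu$ satisfies $I(W)-I(Q)=O(\zeta^{1/4})$.
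\end{lemm}
\begin{IEEEproof}
Let $Q'(x)=q_x$, with average $\bar q$, and let $\rho_x=\cN(q_x)$. By~\cite{JRSWW}, there is a recovery map $\mathcal R$, depending only on $\bar q$ and $\cN$, such that
\[
D(q_x\|\bar q)-D(\rho_x\|\cN\bar q)\ge-2\log\bigl\|\sqrt{q_x}\sqrt{\mathcal R\rho_x}\bigr\|_1 .
\]
The left side averages to $\zeta$. Hence the average trace distance between $q_x$ and $\mathcal R\rho_x$ is $\epsilon=O(\sqrt\zeta)$. Let $Q$ be $\mathcal R\circ W$ followed by a measurement of the block. This measurement fixes $q_x$, so it does not increase the distance. The conditional entropy of a bit changes by at most $2\epsilon+(1+\epsilon)h_2(\epsilon/(1+\epsilon))=O(\sqrt\epsilon)$ between states at distance $\epsilon$, where $h_2$ is the binary entropy~\cite{Winter}. Therefore $I(Q)\ge I(Q')-O(\zeta^{1/4})$.
\end{IEEEproof}

\section{High-Level Description of the Argument}\label{sec:high}

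A \emph{degrading scheme} of quantum dimension $\mu$ is a family of channels $Q_w$, all of quantum dimension $\mu$, such that
\[
Q_\emptyset\dg W,\qquad Q_{w0}\dg Q_w^-,\qquad Q_{w1}\dg Q_w^+ .
\]
An \emph{upgrading scheme} has the three relations reversed. These are the procedures of~\cite{TV}, with an arbitrary merging function at each node. The \emph{error} at length $n=2^m$ is
\begin{equation}\label{eq:error}
\Delta_m=2^{-m}\textstyle\sum_{w\in\{0,1\}^m}\bigl|I(W_w)-I(Q_w)\bigr| .
\end{equation}
By induction, $Q_w\dg W_w$ in a degrading scheme and $W_w\dg Q_w$ in an upgrading scheme. Thus all the differences in \eqref{eq:error} have the same sign, and by \eqref{eq:chain}, $\Delta_m$ is nondecreasing in $m$.

The error of a degrading scheme is a loss of rate. By Fano's inequality, the fraction of words for which $Q_w$ has error probability at most $p<1/2$ cannot exceed
\[
\bigl(I(W)-\Delta_m\bigr)/\bigl(1-h_2(p)\bigr).
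\]
Now consider a successive cancellation decoder that computes each message from two messages of the previous level and the decoded bits, by one quantum operation per word $w$. Given correct earlier decisions, its messages form a degrading scheme. The same rate bound therefore applies to it.

Since $\Delta_m$ is nondecreasing, one incompressible bit-channel is enough for a lower bound.

\begin{theo}\label{th:bit}
For every $0<\theta<1$ there is a $\beta_0>0$ such that the following holds for $W=W_{\theta,\beta}$, $0<\beta\le\beta_0$. There are a constant $C_0$ and lengths $n_1<n_2<\cdots$ with $n_{j+1}\le n_j^2$. At each of these lengths $n$, some bit-channel $W_w$ satisfies
\[
I(W_w)-I(Q)>n^{-C_0}
\]
for every $Q\dg W_w$ of quantum dimension at most $2^{n^{1/260}}$.
\end{theo}

The proof has three steps. First, a merge that loses little information must reproduce, on its output, the action of a certain operator $T$ on its input. Second, for a suitable word $w$, the operator $T$ is a sum of many independent terms, which oscillate at different frequencies under $[T^\dagger,T]$. The merge must therefore reproduce each term separately. Third, these terms act on polynomially many distinct qubits, all of which must be kept. The different frequencies come from the total spins of Example~2, which are random.

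\section{Nearly Lossless Merging Functions}\label{sec:merge}

Fix a positive definite state $\sigma$ on $\cH$ and a map $\cN$ with Kraus operators $E_\alpha$. For an operator $A$ on $\cH$ and an operator $B$ on the output space, define $\err(A,B)\ge0$ by
\begin{multline*}
\err(A,B)^2=\textstyle\sum_\alpha\|(BE_\alpha-E_\alpha A)\sigma^{1/2}\|_2^2\\
+\textstyle\sum_\alpha\|(B^\dagger E_\alpha-E_\alpha A^\dagger)\sigma^{1/2}\|_2^2 .
\end{multline*}
This is a seminorm in the pair $(A,B)$, and $\err(A^\dagger,B^\dagger)=\err(A,B)$. We say that $A$ has \emph{weight} $\omega$ if $\sigma A=e^{2\omega}A\sigma$.

\subsection{Operators that a merge reproduces}

\begin{lemm}\label{le:rules}
The seminorm $\err$ has the following properties.
\begin{enumerate}
\item[(a)] If $A_1,A_2$ have weights in $[-\Omega,\Omega]$ and all four operators $A_i,B_i$ have norm at most $\Gamma$, then
\[
\err(A_1A_2,B_1B_2)\le2\Gamma e^{\Omega}\bigl(\err(A_1,B_1)+\err(A_2,B_2)\bigr).
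\]
\item[(b)] If $K,K'$ are Hermitian and $K$ commutes with $\sigma$, then $\err(e^{isK},e^{isK'})\le|s|\,\err(K,K')$.
\item[(c)] Let $\cH_f$ be orthogonal subspaces, each invariant under $\sigma$, $A$, and $A^\dagger$. Let $p_f$ be the probability of $\cH_f$ under $\sigma$. Define $\err_f$ using the restrictions of $E_\alpha$ and the normalized restriction of $\sigma$. Then $\sum_fp_f\err_f(A,B)^2\le\err(A,B)^2$.
\item[(d)] With $P_\alpha=E_\alpha^\dagger E_\alpha$,
\[
\textstyle\sum_\alpha\|\sigma^{1/2}[P_\alpha,A]\sigma^{1/2}\|_1\le2\,\err(A,B).
\]
\end{enumerate}
\end{lemm}
\begin{IEEEproof}
Write $E$ for $E_\alpha$. For~(a), use
\[
B_1B_2E-EA_1A_2=B_1(B_2E-EA_2)+(B_1E-EA_1)A_2,
\]
together with $A_2\sigma^{1/2}=e^{-\omega}\sigma^{1/2}A_2$, where $\omega$ is the weight of $A_2$. Treat the adjoints in the same way. For~(b), use
\[
e^{isK'}E-Ee^{isK}=i\!\int_0^s\! e^{i(s-u)K'}(K'E-EK)e^{iuK}\,du .
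\]
For~(c), split each Hilbert--Schmidt norm according to the input subspace. For~(d), note that
\[
[P_\alpha,A]=E^\dagger(EA-BE)+(B^\dagger E-EA^\dagger)^\dagger E .
\]
Now apply the H\"older and Cauchy--Schwarz inequalities, and $\sum_\alpha\|E_\alpha\sigma^{1/2}\|_2^2=1$.
\end{IEEEproof}

A merge that reproduces an operator on each of many qubits cannot be small.

\begin{lemm}\label{le:qubits}
Let $\sigma=\operatorname{diag}(1-p,p)^{\otimes N}$ with $0<p\le1/2$, and let $\cN$ satisfy \eqref{eq:kraus}. Let $a_b$ be $\kb10$ on qubit $b$. If for each $b$ there is a $B_b$ with $\err(a_b,B_b)\le\eta$, then
\[
\mu\ge(1-3N\eta)(1-p)^{-N}.
\]
\end{lemm}
\begin{IEEEproof}
For a family $P=(P_\alpha)$, put $|P|=\sum_\alpha\|\sigma^{1/2}P_\alpha\sigma^{1/2}\|_1$. Take $P_\alpha=E_\alpha^\dagger E_\alpha$ and split it into blocks $P^{ij}$ according to qubit $b$. Then
\[
[P,a_b]=\begin{pmatrix}P^{01}&0\\P^{11}-P^{00}&-P^{01}\end{pmatrix}.
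\]
Use the same notation $|\cdot|$ on the remaining qubits. By Lemma~\ref{le:rules}(d),
\[
|P^{01}|\le\frac{2\eta}{1-p},\qquad|P^{11}-P^{00}|\le\frac{2\eta}{\sqrt{p(1-p)}} .
\]
Let $\mathbb E_bP=1_b\otimes\bigl((1-p)P^{00}+pP^{11}\bigr)$. Summing over the four blocks,
\begin{multline*}
|P-\mathbb E_bP|\le2p(1-p)|P^{11}-P^{00}|\\+2\sqrt{p(1-p)}\,|P^{01}|\le6\eta .
\end{multline*}
On $\sigma^{1/2}P_\alpha\sigma^{1/2}$, the map $\mathbb E_b$ acts by tracing out qubit $b$ and replacing it with a fresh one. It is therefore a contraction for $|\cdot|$. Telescoping over $b$ gives
\[
\textstyle\sum_\alpha\|\sigma^{1/2}P_\alpha\sigma^{1/2}-\pi_\alpha\sigma\|_1\le6N\eta,\qquad\pi_\alpha=\tr\sigma P_\alpha .
\]
The operator inside the norm is traceless, and $\sigma^{1/2}P_\alpha\sigma^{1/2}$ has rank at most $\mu$. Testing on the support of the latter shows that the norm is at least $2\pi_\alpha(1-\mu\|\sigma\|)$. Finally, $\sum_\alpha\pi_\alpha=1$ and $\|\sigma\|=(1-p)^N$.
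\end{IEEEproof}

\subsection{Merging a weak channel}

Let $L$ be Hermitian with $\|L\|\le1$, and let $0<t\le1/100$. A channel is \emph{$t$-weak with profile} $(\sigma,L)$ if its outputs are
\begin{equation}\label{eq:form}
\rho_x=\sigma^{1/2}\bigl(G+(-1)^xH\bigr)\sigma^{1/2},
\end{equation}
where $\|G-1\|\le10t$ and $\|H-tL\|\le20t^2$.

\begin{prop}\label{pr:mimic}
Let $W$ be $t$-weak with profile $(\sigma,L)$. Suppose that $L=\sum_\omega L_\omega$, where $L_\omega$ has weight $\omega$ and $\omega$ ranges over $2\beta\mathbb Z$. If $I(W)-I(\cN\circ W)\le t^3$, then for every $\omega$ there is a $B$ with
\[
\|B\|\le C_\beta,\qquad\err(L_\omega,B)\le C_\beta e^{|\omega|}\sqrt t .
\]
The constant $C_\beta$ depends only on $\beta$.
\end{prop}
\begin{IEEEproof}
Let $\tau=\cN(\sigma)$ and restrict the output space to the support of $\tau$. Since $\cN$ is positive, for every Hermitian $A$,
\begin{equation}\label{eq:tilde}
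\cN(\sigma^{1/2}A\sigma^{1/2})=\tau^{1/2}\tilde A\tau^{1/2}\quad\text{with}\quad\|\tilde A\|\le\|A\| .
\end{equation}

\emph{Step 1: passing to a quadratic form.} For $\lambda>0$, let $\chi_\lambda(\tau;\delta)=\tr A^\dagger\delta$, where $A$ solves $\tau A+\lambda A\tau=\delta$. Put
\begin{align*}
\chi(\tau;\delta)&=\int_0^\infty\chi_\lambda(\tau;\delta)\,\frac{d\lambda}{1+\lambda}\\
&=\sum_{i,j}|\delta_{ij}|^2\,\frac{\ln\tau_i-\ln\tau_j}{\tau_i-\tau_j},
\end{align*}
the sum being taken in an eigenbasis of $\tau$. The first expression shows that $\chi$ is decreasing in $\tau$ and homogeneous of degree $-1$. The second shows that $-\chi$ is the Hessian of the entropy in nats. The logarithmic mean dominates the geometric mean, so also $\chi(\tau;\tau^{1/2}A\tau^{1/2})\le\|A\|^2$ for Hermitian $A$.

Write the outputs of $\cN\circ W$ as $\bar\tau\pm\bar\delta$. By Taylor's formula,
\[
I(\cN\circ W)=\frac1{2\ln2}\int_{-1}^1(1-|u|)\,\chi(\bar\tau+u\bar\delta;\bar\delta)\,du .
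\]
By \eqref{eq:tilde}, $\bar\tau+u\bar\delta$ lies between $(1\pm12t)\tau$. Let $\delta=\sigma^{1/2}L\sigma^{1/2}$. Then $\bar\delta=t\cN\delta+\tau^{1/2}A\tau^{1/2}$ with $\|A\|\le20t^2$. Hence
\[
I(\cN\circ W)=\frac{t^2}{2\ln2}\,\chi(\tau;\cN\delta)+O(t^3).
\]
The same holds with the identity map in place of $\cN$. Our hypothesis thus gives
\begin{equation}\label{eq:chiloss}
\chi(\sigma;\delta)-\chi(\tau;\cN\delta)=O(t).
\end{equation}

\emph{Step 2: the loss as a sum of squares.} Let $A$ and $B$ solve $\sigma A+\lambda A\sigma=\delta$ and $\tau B+\lambda B\tau=\cN\delta$. We claim that
\begin{multline}\label{eq:squares}
\chi_\lambda(\sigma;\delta)-\chi_\lambda(\tau;\cN\delta)=\lambda\textstyle\sum_\alpha\|(BE_\alpha-E_\alpha A)\sigma^{1/2}\|_2^2\\
+\textstyle\sum_\alpha\|(B^\dagger E_\alpha-E_\alpha A^\dagger)\sigma^{1/2}\|_2^2 .
\end{multline}
Indeed, expand the right side. The terms quadratic in $A$ give $\chi_\lambda(\sigma;\delta)$, and those quadratic in $B$ give $\chi_\lambda(\tau;\cN\delta)$. The cross terms give
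\[
-2\operatorname{Re}\tr B^\dagger\cN(\sigma A+\lambda A\sigma)=-2\chi_\lambda(\tau;\cN\delta).
\]
Now put $\lambda=e^{2y}$, $A_y=2e^yA$, and $B_y=2e^yB$. Integrating \eqref{eq:squares} against $d\lambda/(1+\lambda)$ and using \eqref{eq:chiloss}, we get
\begin{equation}\label{eq:integral}
\int_{-\infty}^\infty e^{-2|y|}\,\err(A_y,B_y)^2\,dy=O(t).
\end{equation}
Solving the two linear equations gives
\begin{align*}
A_y&=\textstyle\sum_\omega\sech(\omega-y)L_\omega,\\
(B_y)_{ij}&=\sech\bigl(\tfrac12\ln(\tau_i/\tau_j)-y\bigr)\tilde L_{ij}.
\end{align*}
The function $\sech$ is the characteristic function of a probability distribution. So $B_y$ is an average of the operators $e^{-iys}\tau^{is/2}\tilde L\tau^{-is/2}$, and $\|B_y\|\le1$.

\emph{Step 3: isolating one weight.} Define
\begin{align*}
\varphi(z)&=e^{-z^2}\,\frac{\sin(\pi z/2\beta)}{\pi z/2\beta},\\
g(y)&=\frac{\varphi(y+i\pi/2)+\varphi(y-i\pi/2)}{2\pi}.
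\end{align*}
Then $|g(y)|=O_\beta(e^{-y^2})$. The Fourier transforms of $g$ and $\sech$ are $\hat\varphi(s)\cosh(\pi s/2)/\pi$ and $\pi\sech(\pi s/2)$, so $g*\sech=\varphi$. Since $\varphi(0)=1$ and $\varphi$ vanishes on the rest of $2\beta\mathbb Z$,
\[
L_\omega=\int g(y-\omega)A_y\,dy .
\]
Take $B=\int g(y-\omega)B_y\,dy$. Then $\|B\|\le\int|g|$, and the bound on $\err(L_\omega,B)$ follows from \eqref{eq:integral} and the Cauchy--Schwarz inequality.
\end{IEEEproof}

\section{An Incompressible Bit-Channel}\label{sec:bit}

In this section we prove Theorem~\ref{th:bit}. Let $\gamma\le1/4$ be a negative power of two, to be chosen in terms of $\theta$ alone. Set $\beta_0=\gamma^2/1500$ and fix $0<\beta\le\beta_0$. Let $r$ be a power of two, sufficiently large in terms of $\theta,\gamma,\beta$, and put
\[
\kappa=2^{\gamma^2r/128},\qquad k=\kappa^{128},\qquad h_*=\gamma r .
\]
Then $\kappa$ is a power of two, $h_*$ is even, and $e^{\beta r}\le\kappa^{1/8}$. We will use the word
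\[
w=0^{\log r}\,1^{\log k}\,0\,1^{\log\kappa},
\]
for which the code length is $n=2rk\kappa$. The $n$ output qubits of $W_w$ form $\kappa$ \emph{blocks}. Each block has two \emph{halves}, each half has $k$ \emph{sites}, and each site has $r$ qubits.

\subsection{The profile}

Let $\sigma_0=\operatorname{diag}(e^\beta,e^{-\beta})/(2\cosh\beta)$ and $\sigma=\sigma_0^{\otimes n}$. On a half, let $Y$ be the sum over its $k$ sites of $X^{\otimes r}$. Let $Y_b$ and $Y_b'$ be these operators on the two halves of block $b$.

\begin{lemm}\label{le:weak}
Suppose that $t=\kappa k^2\theta^{2r}\le1/100$. Then $W_w$ is equivalent to a $t$-weak channel with profile $(\sigma,L)$, where
\[
L=\frac1{\kappa k^2}\sum_bY_b\otimes Y_b' .
\]
\end{lemm}
\begin{IEEEproof}
We follow the pair $(G,H)$ in \eqref{eq:form}, relative to tensor powers of $\sigma_0$. For $W$ it is $(1,\theta X)$. A minus step sends it to $(G\otimes G,H\otimes H)$. A plus step replaces $G\pm H$ by $(G\pm H)^{\otimes2}$.

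For a site, the pair is therefore $(1,\theta^rX^{\otimes r})$. Put $s=k\theta^r\le1/10$. For a half, expanding the $k$-fold product gives $\|G-1\|\le s^2$ and $\|H-\theta^rY\|\le s^3$. For a block, it follows that
\[
\|G-1\|\le3s^2,\quad\|H-\theta^{2r}Y\otimes Y'\|\le3s^4,
\]
and $\|H\|\le2s^2$. Finally, expand the product of the $\kappa$ blocks and recall that $t=\kappa s^2$. This gives $\|G-1\|\le e^{5t}-1\le10t$ and
\[
\|H-tL\|\le(e^{5t}-1-5t)+3t^2\le20t^2 . \qquad\qquad
\]
\end{IEEEproof}

For $z\in\{0,1\}^r$, let $\bar z$ be its complement, and let $h(z)$ be the number of zeros minus the number of ones. Thus $h(z)$ is even, and $\kb{\bar z}z$ has weight $-\beta h(z)$. On a half, let $J_h$ be the sum of $\kb{\bar z}z$ over all sites and all $z$ with $h(z)=h$. Then $Y=\sum_hJ_h$, and all weights in $L$ lie in $2\beta\mathbb Z$. We single out the component of weight $-2\beta h_*$ by defining
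\[
T=\kappa k^2L_{-2\beta h_*}=\sum_b\sum_hJ_{b,h}\otimes J'_{b,2h_*-h},
\]
and we set $K=[T^\dagger,T]$.

\subsection{Sectors and frequencies}

All of these operators preserve, at each site, the span of $\ket z$ and $\ket{\bar z}$. Call $\{z,\bar z\}$ the \emph{label} of the site and $|h(z)|$ its \emph{class}. Fix the labels of all sites, with every class less than $2h_*$. Then only the terms with $0<h<2h_*$ survive in $T$.

Consider the sites of class $h>0$ in one half. They are independent qubits, each in a state proportional to $\operatorname{diag}(1,e^{-2\beta h})$, and $J_h$ is their total spin lowering operator. Decompose their space into irreducible spin representations. One of dimension $M$ has a basis $\ket1,\dots,\ket M$ in which
\begin{equation}\label{eq:spin}
J_h\ket i=\sqrt{i(M-i)}\,\ket{i+1}.
\end{equation}
In this basis $\sigma$ is diagonal, with entries proportional to $e^{-2\beta hi}$.

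A \emph{sector} is specified by three choices: the labels, as above; one irreducible summand for each half and each positive class; and one string for each site of class zero. Sectors are mutually orthogonal and invariant under $\sigma$, $T$, and $T^\dagger$.

Within a sector, $T$ is a sum of at most $\kappa r$ terms $J\otimes J'$. Each term acts on its own \emph{pair} of spins, of dimensions $M$ and $M'$ say, and $\sigma$ is a product over the spins. Let
\[
\Phi(i,j)=i(M-i)\,j(M'-j).
\]
By \eqref{eq:spin}, $K$ is diagonal with integer entries, and a pair in the state $\ket{i,j}$ contributes $\Phi(i,j)-\Phi(i-1,j-1)$. The transition $\ket{i,j}\to\ket{i+1,j+1}$ thus changes $K$ by a second difference of $\Phi$. We call this change the \emph{frequency} of the transition. It equals
\begin{multline}\label{eq:freq}
\nu(i,j)=2\bigl[(M-2i)(M'-2j)\\-i(M-i)-j(M'-j)+1\bigr].
\end{multline}
We need two consequences of \eqref{eq:freq}. First, $\nu$ is strictly decreasing in each variable on the range $i\le M/2$, $j\le M'/2$. Second,
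\begin{equation}\label{eq:ground}
\nu(1,1)=2(M-3)(M'-3)-4 .
\end{equation}

Call a transition \emph{low} if $i,j\le r^2$. The \emph{main pair} of block $b$ is the one whose two spins both have class $h_*$. Let $\nu_b$ be its frequency $\nu(1,1)$. A sector is \emph{good} if, for every $b$, both spins of the main pair have dimension at least $2r^2$, and no low transition of any other pair, in any block, has frequency $\nu_b$.

\begin{lemm}\label{le:good}
For large $r$, the good sectors have total probability at least $1/2$ under $\sigma$.
\end{lemm}

The proof is given in Appendix~\ref{app:good}. In a good sector, the monotonicity of $\nu$ implies that the only low transition of frequency $\nu_b$ is $\ket{1,1}\to\ket{2,2}$ on the main pair of block $b$.

\subsection{Counting the retained qubits}

\begin{IEEEproof}[Proof of Theorem~\ref{th:bit}]
Suppose that $Q=\cN\circ W_w$ has quantum dimension $\mu$ and that $I(W_w)-I(Q)\le t^3$. By Lemma~\ref{le:weak}, we may take $W_w$ to be $t$-weak. We may also assume \eqref{eq:kraus}. Below, the exponent in $\kappa^{O(1)}$ is an absolute constant, and $r$ is large.

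We have $\|T\|\le\kappa k^2$ and $e^{2\beta h_*}\le\kappa$. By Proposition~\ref{pr:mimic}, there is a $B$ with
\[
\|B\|\le\kappa^{O(1)},\qquad\err(T,B)\le\kappa^{O(1)}\sqrt t .
\]
Let $K'=[B^\dagger,B]$. Lemma~\ref{le:rules}(a) gives $\err(K,K')\le\kappa^{O(1)}\sqrt t$. For an integer $\nu$, define
\[
T^{(\nu)}=\frac1{2\pi}\int_0^{2\pi}e^{-i\nu s}\,e^{isK}Te^{-isK}\,ds ,
\]
and define $B^{(\nu)}$ in the same way from $B$ and $K'$. Since $K$ commutes with $\sigma$, parts~(a) and~(b) of Lemma~\ref{le:rules} apply. They give an absolute constant $C_1$ such that
\[
\textstyle\sum_{|\nu|\le2\|K\|}\err\bigl(T^{(\nu)},B^{(\nu)}\bigr)^2\le\kappa^{C_1}t .
\]
By Lemmas~\ref{le:rules}(c) and~\ref{le:good}, there is a good sector $f$ in which the same sum, with $\err_f$ in place of $\err$, is at most $2\kappa^{C_1}t$.

In this sector, $T^{(\nu)}$ is the part of $T$ made up of the transitions of frequency $\nu$. Let $a_b$ be $\kb{2,2}{1,1}$ on the main pair of block $b$. Then
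\[
T^{(\nu_b)}=c_ba_b+R_b,\qquad c_b\ge1,
\]
where $R_b$ involves only transitions that are not low. The part of $R_b$ acting on one pair has norm at most $k^2$. Both its domain and its range are supported on $\max\{i,j\}>r^2$. Every spin has class at least $2$, so this event has probability at most $2e^{-4\beta r^2}$. Consequently,
\[
\err_f\bigl(a_b,B^{(\nu_b)}/c_b\bigr)\le\sqrt{2\kappa^{C_1}t}+2\kappa rk^2e^{-2\beta r^2}.
\]
We now choose $\gamma$. We have $t=\kappa^{257}\theta^{2r}$ and $\theta^r=\kappa^{-A}$, where $A=128\gamma^{-2}\log(1/\theta)$. Take $\gamma$ so small that $2A\ge C_1+263$. For large $r$, we then have $t\le1/100$, and the bound above is at most $\kappa^{-2}$.

It remains to isolate the qubits. Let $q=e^{-2\beta h_*}$. This tends to $0$ as $r$ grows, but $q\ge\kappa^{-1/16}$. Split the sector further. Each main pair is either \emph{active}, meaning that it lies in the span of $\ket{1,1}$ and $\ket{2,2}$, or it is fixed to some other basis state. Every other pair is fixed to a basis state. The resulting subspaces are invariant under $\sigma$ and all the $a_b,a_b^\dagger$.

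A main pair is active with probability at least $(1-q)^2\ge3/4$. Hence at least $\kappa/2$ main pairs are active with probability at least $1/2$. By Lemma~\ref{le:rules}(c), there is a subspace with $N\ge\kappa/2$ active pairs in which the squared errors of the $a_b$ sum to at most $2\kappa^{-3}$.

On this subspace we are in the setting of Lemma~\ref{le:qubits}, with
\[
p=\frac{q^2}{1+q^2}\ge\tfrac12\kappa^{-1/8},\qquad\eta=\sqrt2\,\kappa^{-3/2}.
\]
Since $N\le\kappa$, we have $3N\eta\le1/2$. Therefore
\[
\mu\ge\tfrac12\exp\bigl(\kappa^{7/8}/4\bigr)>2^{\sqrt\kappa}.
\]

To conclude, note that $n=2r\kappa^{129}$ lies between $\kappa$ and $\kappa^{130}$. So $\sqrt\kappa\ge n^{1/260}$ and $t^3\ge\theta^{6r}\ge n^{-6A}$, and we may take $C_0=6A$. Doubling $r$ squares $\kappa$, which gives $n_{j+1}\le n_j^2$.
\end{IEEEproof}

\section{Variations of Our Argument}\label{sec:variations}

If the channel may depend on $\mu$, the loss can be made constant. We use quantum expanders. By~\cite{Hastings}, there are constants $D$ and $c_0>0$ such that, for arbitrarily large $d$, some $d\times d$ unitaries $U_1,\dots,U_D$ satisfy
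\begin{equation}\label{eq:expander}
\textstyle\sum_j\|U_jSU_j^\dagger-S\|_2^2\ge c_0\bigl\|S-\tfrac{\tr S}d\bigr\|_2^2
\end{equation}
for every matrix $S$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:uniform}]
Take $d\ge2\mu$ and $U_0=1$. On $\mathbb C^{D+2}\otimes\mathbb C^d$, let
\begin{gather*}
\sigma\propto\Bigl(\kb**+\textstyle\sum_{j=0}^De^{-2(j+1)}\kb jj\Bigr)\otimes1,\\
T_j=\kb j*\otimes U_j,\qquad L=\frac1{2D+2}\textstyle\sum_{j=0}^D(T_j+T_j^\dagger).
\end{gather*}
Consider the channel with outputs $\sigma^{1/2}(1\pm tL)\sigma^{1/2}$. Suppose that a map satisfying \eqref{eq:kraus} loses at most $t^3$ bits. All implied constants below are independent of $d$ and $\mu$.

The operators $T_j$ and $T_j^\dagger$ have distinct integer weights. By Proposition~\ref{pr:mimic} with $\beta=1/2$, each $T_j$ is reproduced with error $O(\sqrt t)$ by an operator of bounded norm. By Lemma~\ref{le:rules}(a), so is $T_0^\dagger T_j=\kb**\otimes U_j$. Restrict to the subspace $\ket*\otimes\mathbb C^d$, which has constant probability. Parts~(c) and~(d) of Lemma~\ref{le:rules} give
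\[
\tfrac1d\textstyle\sum_\alpha\|U_jP_\alpha U_j^\dagger-P_\alpha\|_1=O(\sqrt t).
\]
Let $S_\alpha=\sqrt{P_\alpha}$. The Powers--St\o rmer inequality $\|\sqrt P-\sqrt{P'}\|_2^2\le\|P-P'\|_1$ \cite{PS}, together with \eqref{eq:expander}, yields
\[
\tfrac1d\textstyle\sum_\alpha\bigl\|S_\alpha-\tfrac{\tr S_\alpha}d\bigr\|_2^2=O(\sqrt t).
\]
On the other hand, $S_\alpha$ has rank at most $\mu$, and $\sum_\alpha\|S_\alpha\|_2^2=d$. So the left side is at least $1-\mu/d\ge1/2$. This is impossible if $t$ is a small enough absolute constant. Take $\varepsilon_0=t^3$.
\end{IEEEproof}

\section{Analysis}\label{sec:analysis}

For the upper bound in Theorem~\ref{th:main} we need polarization at a polynomial speed. The following lemma adapts the local polarization idea of B\l asiok, Guruswami, Nakkiran, Rudra, and Sudan~\cite{BGNRS}. For earlier bounds in the quantum setting, see~\cite{HR}. Let
\[
\psi(W)=\sqrt{\min\{I(W),\,1-I(W)\}} .
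\]

\begin{lemm}\label{le:speed}
For every channel $W$, the average of $\psi(W_w)$ over $w\in\{0,1\}^m$ is at most $(1-2^{-8})^{\lfloor m/5\rfloor}$.
\end{lemm}

The proof is given in Appendix~\ref{app:speed}.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
For~(i), let $n_j$ be the least length in Theorem~\ref{th:bit} with $n_j^{1/260}\ge\log\mu$. For large $\mu$,
\[
n_j\le n_{j-1}^2\le(\log\mu)^{520}.
\]
In a degrading scheme, the word supplied by Theorem~\ref{th:bit} alone contributes at least $n_j^{-C_0-1}$ to \eqref{eq:error}. In an upgrading scheme, Lemma~\ref{le:upgrade} shows that it contributes $\Omega(n_j^{-4C_0-1})$. Since the error is nondecreasing in the length, (i) follows.

For~(ii), let $m_0=\lfloor\log\log\mu\rfloor$. For words shorter than $m_0$, take $Q_w=W_w$, which has quantum dimension at most $2^{2^{m_0}}\le\mu$. For words of length $m_0$, let $Q_w$ be $W_w$ followed by its minimum-error measurement. All later channels are classical, and we do not merge them.

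We claim that each measurement loses at most $2\sqrt{\psi(W_w)}$. Write $I=I(W_w)$. If $I\le1/2$, the loss is at most $I=\psi(W_w)^2$. Otherwise, let $F=\|\sqrt{\rho_0}\sqrt{\rho_1}\|_1$ be the fidelity of $W_w$. The measurement errs with probability at most $F/2$, and $F^2\le2(1-I)$ by \eqref{eq:wg} below. By Fano's inequality, the loss is at most
\[
h_2(F/2)\le2\sqrt{F/2}\le2\sqrt{\psi(W_w)} .
\]
By Lemma~\ref{le:speed} and concavity, the error at every length is therefore at most $2(1-2^{-8})^{\lfloor m_0/5\rfloor/2}$. This is at most $(\log\mu)^{-c}$ for an absolute constant $c>0$ and all large $\mu$.
\end{IEEEproof}

\appendices
\section{Proof of Lemma~\ref{le:good}}\label{app:good}

Under $\sigma$, the labels of the sites are independent. Every string $z$ has probability between $2^{-r}e^{-2\beta r}$ and $2^{-r}e^{\beta r}$.

By Hoeffding's inequality, a site has class at least $2h_*$ with probability at most
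\[
2e^{\beta r}e^{-2\gamma^2r}\le\kappa^{-368}.
\]
There are $2\kappa^{129}$ sites, so with probability tending to one there is no such site.

For $\gamma\le1/4$ we have $1-h_2\bigl((1+\gamma)/2\bigr)\le\frac34\gamma^2$. Hence a site has class $h_*$ with probability at least
\[
(r+1)^{-1}2^{-3\gamma^2r/4}e^{-2\beta r}\ge\kappa^{-97}.
\]
The expected number of such sites in a half is thus at least $\kappa^{31}$. By Chebyshev's inequality, with probability tending to one, each of the $2\kappa$ halves has at least $\kappa^{30}$ of them.

Condition on labels with these two properties. The dimensions of the various spins are now independent. Consider a spin of class $h_*$, built from $N\ge\kappa^{30}$ sites, and let $M$ be its dimension. Let $\xi$ be the number of these sites that are in the less likely of their two states. Then $\xi$ is binomial with parameters $N$ and $q/(1+q)$, where $q=e^{-2\beta h_*}$ and $\kappa^{-1/16}\le q\le1/2$.

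Given $M=M_0$, the spin is in the state $\ket1$ with probability at least $1-q\ge1/2$. In that state, $N-2\xi=M_0-1$. Therefore, for every $M_0$,
\begin{align}
\Pr(M=M_0)&\le2\max_s\Pr(\xi=s)\notag\\
&=O\bigl(1/\sqrt{Nq}\bigr)\le\kappa^{-14}.\label{eq:atom}
\end{align}
In particular, the probability that some spin of class $h_*$ has dimension less than $2r^2$ is at most $4r^2\kappa^{-13}$.

Finally, fix a block $b$. Condition on all the spin dimensions except the first dimension $M$ of its main pair, and suppose that $M'\ge2r^2$. The low transitions of the other pairs have at most $\kappa r\cdot r^4$ frequencies, and these are now fixed. By \eqref{eq:ground}, $\nu_b$ is an injective function of $M$. By \eqref{eq:atom}, it coincides with one of these frequencies with probability at most $r^5\kappa^{-13}$. Summing over $b$ gives $r^5\kappa^{-12}$. All of the failure probabilities tend to zero, which proves the lemma. \hfill$\blacksquare$

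\section{Proof of Lemma~\ref{le:speed}}\label{app:speed}

Let $I=I(W)$, $F=\|\sqrt{\rho_0}\sqrt{\rho_1}\|_1$, and $v=\frac12\|\rho_0-\rho_1\|_1$. By~\cite[Proposition~1]{WG},
\begin{equation}\label{eq:wg}
\log\frac2{1+F}\le I\le\sqrt{1-F^2}.
\end{equation}
Thus $1-I\le\frac32F$ and $F^2\le2(1-I)$. Since $F\ge1-v$, we also have $I\le\sqrt{2v}$. Pinsker's inequality gives $v^2\le2I\ln2$. Directly from the definitions, a minus step squares $v$ and a plus step squares $F$.

Suppose that $I\le1/2$. Then $v^2\le0.7$. After five minus steps, the information is at most
\[
\sqrt2\,v^{16}\le\sqrt2\cdot2I\ln2\cdot0.7^7\le I/4 .
\]
Suppose instead that $I\ge1/2$. Then $F^2\le3/4$. After five plus steps, one minus the information is at most
\[
\tfrac32F^{32}\le3(1-I)(3/4)^{15}\le(1-I)/4 .
\]

Let $w$ be a uniformly random word of length five, and assume $0<I<1$. Put $\Xi=I(W_w)/I$ in the first case, and $\Xi=(1-I(W_w))/(1-I)$ in the second. By \eqref{eq:chain}, $\mathbb E\,\Xi=1$, and we have just shown that $\Pr(\Xi\le1/4)\ge2^{-5}$. Hence
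\[
2-2\,\mathbb E\sqrt\Xi=\mathbb E\bigl(1-\sqrt\Xi\bigr)^2\ge2^{-7}.
\]
Since $\psi(W_w)\le\psi(W)\sqrt\Xi$, it follows that
\[
\mathbb E\,\psi(W_w)\le(1-2^{-8})\,\psi(W).
\]
This is also true, trivially, when $I\in\{0,1\}$. Iterate the bound. By \eqref{eq:chain} and concavity, any leftover steps do not increase the average of $\psi$. \hfill$\blacksquare$

\end{document}
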